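\documentclass[aps,prd,reprint,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{result}{Result}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Measuring stochastic gravitational wave backgrounds with LISA without knowledge of the noise spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper shows how the Laser Interferometer Space Antenna (LISA) can measure a stochastic gravitational wave background when every instrumental noise spectrum is an unknown function of frequency and time. Muratore, Gair and Speri found that even smooth noise uncertainties increase the errors on background parameters by factors of up to $75$. We correlate the time delay interferometry channels with the relative motion of the two test masses inside each spacecraft, which is measured on board. If the noises of different test masses and links are uncorrelated, one combination of auto- and cross-spectra has exactly zero noise contribution, for any arm lengths. We prove that the background is not identifiable without the on-board channels. With them, in the equal-arm reference configuration and below $19$\,mHz, the parameter errors of any background model exceed the known-noise errors by at most a factor $1.01\,[3+2S_\perp/(M+4G)]^{1/2}$. Here $G$, $M$ and $S_\perp$ are the test mass, optical metrology and transverse displacement noise spectra. For an illustrative optical transverse readout the factor is below $2.8$. For an illustrative model of the baseline capacitive readout, the error on the spectral index of a phase transition background falls from about $0.8$ to about $0.16$. The sub-percent requirement on noise knowledge is replaced by requirements on coherence and calibration, which we quantify.
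\end{abstract}

\maketitle

\section{Introduction}

The Laser Interferometer Space Antenna (LISA) will observe gravitational waves (GWs) in the millihertz band with three spacecraft, each carrying two free-falling test masses (TMs)~\cite{Colpi}. Its targets include stochastic GW backgrounds (SGWBs) of astrophysical and cosmological origin. On the ground, an SGWB is separated from noise by correlating independent detectors~\cite{AllenRomano}. LISA may have no partner, and the separation then rests on what is known about its noise.

Muratore, Gair and Speri~\cite{MGS} quantified the cost of imperfect knowledge. They let the spectra of the time delay interferometry (TDI) channels deviate from their design values through splines with 13 knots. The errors on the SGWB parameters grew by factors of $55$--$60$ for a power law, $30$--$75$ for a power law with running, $2$--$8$ for a Gaussian bump and $20$--$35$ for a first order phase transition (FOPT). The loss increased with the number of knots. Avoiding it required sub-percent noise knowledge, which they judged to be out of reach.

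Our aim is to avoid this loss without any knowledge of the noise spectra. At low frequency an SGWB resembles TM acceleration noise in the TDI data. However, a GW moves the two TMs of one spacecraft together, whereas a stray force on one TM moves it relative to the other. The relative motion is therefore a witness of the TM noise. This witness has a large and unknown noise of its own, so its power spectral density (PSD) is of little use. We show that its cross-spectral density (CSD) with a suitable Michelson variable returns the PSD of a single TM exactly, and that this is the information missing from the TDI data.

Earlier work has approached the separation in other ways. The Sagnac combination was proposed as a noise monitor in~\cite{TAE,HoganBender}. Our removal of the optical metrology system (OMS) noise extends that idea. The monitor is almost blind to TM noise, so without a noise model it gives only bounds~\cite{Sylvestre,MuratoreNull}. In~\cite{AdamsCornish,Hartwig} the individual noise levels were fitted with their spectral shapes fixed. Flexible but smooth shapes were used in~\cite{Baghi,Santini,Karnesis,Aimen}, and Ref.~\cite{Karnesis} found that detectability depends strongly on the noise prior. Time variation of the noise~\cite{Alvey} and the kinematic dipole~\cite{Fumagalli} have also been used to reduce the degeneracy. The bias caused by correlations between adjacent TMs was studied in~\cite{WuTang}. Finally, the on-board differential TM observable is due to Inchausp\'e, Hewitson, Sauter and Wass~\cite{Inchauspe}, who proposed it as an in-flight probe of acceleration noise, and isolating one noise source by correlating two differences is the three-cornered-hat principle of clock metrology~\cite{GrayAllan}. To our knowledge, the combination of this observable with TDI, and the identifiability and precision results that follow, are new.

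Section~\ref{sec:methods} sets out the data and noise model. Section~\ref{sec:stat} gives the statistic and shows which witnesses are necessary. Section~\ref{sec:impact} bounds the loss of precision and compares it with~\cite{MGS}. Section~\ref{sec:req} derives the remaining requirements on the instrument, and Section~\ref{sec:rec} gives error bars that need no noise model. We conclude in Section~\ref{sec:disc}. The longer derivations are in the appendices.

\section{Methods}\label{sec:methods}

\subsection{Likelihood}

We assume that deterministic sources have been subtracted. The data are divided into segments within which the arm lengths are constant and the noise is stationary. A \emph{bin} is one Fourier frequency in one segment, so an observation of length $T_{\rm obs}$ has $T_{\rm obs}\,{\rm d}f$ bins in a band ${\rm d}f$. Fourier amplitudes are normalised so that their mean square is the one-sided PSD. As in~\cite{MGS}, the data vectors $d_b$ of different bins are taken to be independent circular complex Gaussians. Up to a constant the log-likelihood is $\sum_b l_b$, where
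\begin{equation}
l_b=-\ln\det\Sigma_b-d_b^\dagger\Sigma_b^{-1}d_b .
\end{equation}
We omit the bin label when possible and set the speed of light to one.

\subsection{Fisher matrix}

The covariances depend on signal parameters $\vec\theta$ and noise parameters $\vec\lambda$. For a variation $(\delta\vec\theta,\delta\vec\lambda)$ the Fisher information in one bin is
\begin{equation}\label{eq:fisher}
\av{(\delta l)^2}=\tr\left[\Sigma^{-1}\delta\Sigma\,\Sigma^{-1}\delta\Sigma\right].
\end{equation}
Marginalising over the noise with no prior gives the matrix $\Gamma$ defined by
\begin{equation}\label{eq:marg}
\delta\vec\theta^{\,T}\Gamma\,\delta\vec\theta=\min_{\delta\vec\lambda}\sum_b\av{(\delta l_b)^2}.
\end{equation}
Our benchmark is that of~\cite{MGS}, namely the Fisher matrix $\Gamma_0$ of the TDI data when the noise is known exactly. We write $\sigma_a^2=(\Gamma^{-1})_{aa}$ and $\sigma_{0,a}^2=(\Gamma_0^{-1})_{aa}$.

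\subsection{Noise at the TDI input and outputs}

Let $L_{ij}=L_{ji}$ be the arm lengths and $\omega=2\pi f$. Put $x_{ij}=\omega L_{ij}$, $c_{ij}=\cos x_{ij}$ and $s_{ij}=\sin x_{ij}$. We assume $c_{ij}s_{ij}\ne0$ throughout, which holds for LISA below $29$\,mHz. In displacement units, the link received at spacecraft $i$ from spacecraft $j$ is
\begin{equation}\label{eq:link}
\eta_{ij}=e^{-\ii x_{ij}}(p_j+g_{ji})-p_i+g_{ij}+m_{ij}+\eta^{\rm GW}_{ij}.
\end{equation}
Here $p_i$ is the laser noise, $g_{ij}$ is the TM noise with PSD $G_{ij}$, and $m_{ij}$ is the OMS noise with PSD $M_{ij}$. This is the link model of~\cite{MGS}. Its reference spectra, which we use only in examples, are
\begin{align}
G&=\frac{(3\,{\rm fm\,s^{-2}})^2}{\omega^4\,{\rm Hz}}
\Big[1+\Big(\frac{0.4\,{\rm mHz}}{f}\Big)^{2}\Big]\Big[1+\Big(\frac{f}{8\,{\rm mHz}}\Big)^{4}\Big],\nonumber\\
M&=\frac{(15\,{\rm pm})^2}{\rm Hz}\Big[1+\Big(\frac{2\,{\rm mHz}}{f}\Big)^{4}\Big].\label{eq:ref}
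\end{align}

The round trip $u_{ij}=(e^{\ii x_{ij}}\eta_{ij}+\eta_{ji})/2$ has noise
\begin{equation}\label{eq:u}
c_{ij}g_{ij}+g_{ji}+\tfrac12\left(e^{\ii x_{ij}}m_{ij}+m_{ji}\right)-\ii s_{ij}p_i .
\end{equation}
For $(i,j,k)$ a cyclic permutation of $(1,2,3)$, the laser noise therefore cancels in
\begin{equation}\label{eq:X}
X_i=\frac{u_{ij}}{s_{ij}}-\frac{u_{ik}}{s_{ik}} .
\end{equation}
These are the three Michelson variables, up to known factors.

\subsection{Witness channels}

Both in-plane coordinates of each TM are measured relative to its spacecraft. The coordinate along the arm is read interferometrically, and the transverse one capacitively. Spacecraft translation cancels in the difference between the two TMs, and spacecraft rotation is removed with the attitude measurement~\cite{Inchauspe}.

Let $\vec\xi_{ij}$ be the in-plane departure of TM $ij$ from free fall. We include its readout errors in $\vec\xi_{ij}$ and subtract the effect of the commanded suspension forces. Spacecraft $i$ then measures $\vec\xi_{ij}-\vec\xi_{ik}$, where $k$ is the third index. We neglect the GW contribution, which is suppressed by the ratio of the TM separation to the arm length, of order $10^{-10}$.

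Let $\hat e_{ij}$ be the unit vector along the arm, pointing away from $j$, so that $g_{ij}=\hat e_{ij}\cdot\vec\xi_{ij}$. We define six witnesses,
\begin{align}
v_{ij}&=\hat e_{ij}\cdot(\vec\xi_{ij}-\vec\xi_{ik})=g_{ij}+n_{ij},\nonumber\\
n_{ij}&=-g_{ik}\cos\phi_i-y_{ik}\sin\phi_i .\label{eq:v}
\end{align}
Here $\phi_i$ is the opening angle at spacecraft $i$, and $y_{ik}$ is the suitably oriented transverse component of $\vec\xi_{ik}$. The important property is that $n_{ij}$ involves only the \emph{other} TM.

\subsection{Modelling noise knowledge uncertainties}\label{sec:model}

We make two assumptions about the noise.
\begin{itemize}
\item[(N1)] The twelve noises $g_{ij}$ and $m_{ij}$ are mutually uncorrelated.
\item[(N2)] The noise $n_{ij}$ is uncorrelated with each of these twelve, except possibly $g_{ik}$.
\end{itemize}
Both hold if the six TMs, each with its own sensors, and the six links are independent noise sources. Any correlation between the two axes of the same TM is allowed. Further independent noise, for example from attitude sensing, can be included in $n_{ij}$.

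All other second moments are free. They are the twelve PSDs $G_{ij}$ and $M_{ij}$, the six CSDs $\av{g_{ik}n_{ij}^*}$, and the whole $6\times6$ spectral matrix of the $n_{ij}$. This gives 60 real parameters \emph{in each bin}, against 117 in total in~\cite{MGS}. We impose no prior, no smoothness in frequency and no relation between segments. We take the true covariance of $(g,m,n)$ to be positive definite, so that all small variations of these parameters are allowed.

\subsection{Signal transfer function}

An isotropic unpolarised SGWB, uncorrelated with the noise, adds $R_{ij}(f)P_h(f)$ to $C_{ij}=\av{X_iX_j^*}$. The response $R_{ij}$ depends only on the geometry (Appendix~\ref{app:response}). We use the normalisation $\Omega_{\rm GW}=4\pi^2f^3P_h/(3H_0^2)$. Following~\cite{MGS}, the Galactic foreground is treated as one more contribution to $P_h(f|\vec\theta)$.

\section{Results}

\subsection{A statistic with no noise contribution}\label{sec:stat}

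For cyclic $(i,j,k)$ define
\begin{align}
Q_i&=-\re\Big[X_i^*\Big(X_i+\frac{X_j}{c_{ij}}+\frac{X_k}{c_{ik}}\Big)\Big],\label{eq:Q}\\
\W_i&=Q_i+s_{ij}\re(X_jv_{ij}^*)-s_{ik}\re(X_kv_{ik}^*),\label{eq:W}\\
\kappa_i&=-\re\Big[R_{ii}+\frac{R_{ij}}{c_{ij}}+\frac{R_{ik}}{c_{ik}}\Big],
\end{align}
and put $\W=\sum_i\W_i$ and $\kappa=\sum_i\kappa_i$.

\begin{result}\label{res:mean}
For any arm lengths and any noise satisfying (N1) and (N2),
\begin{equation}\label{eq:mean}
\av{\W_i}=\kappa_iP_h .
\end{equation}
For a triangle of area $a_\triangle$,
\begin{equation}\label{eq:kappa0}
\lim_{f\to0}\kappa_i=\frac{a_\triangle}{5}\left(\sin2\phi_j+\sin2\phi_k\right).
\end{equation}
If the triangle is acute, $\kappa_i$ can vanish only at isolated frequencies.
\end{result}

\begin{proof}
Put $N_{ij}=G_{ij}+G_{ji}+(M_{ij}+M_{ji})/4$. Equations~\eqref{eq:u} and~\eqref{eq:X} with (N1) give the noise part of $C$ as
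\begin{align}
C^{\rm n}_{ii}&=\frac{N_{ij}}{s_{ij}^2}+\frac{N_{ik}}{s_{ik}^2}-G_{ij}-G_{ik},\label{eq:Cii}\\
C^{\rm n}_{ij}&=-\frac{c_{ij}N_{ij}}{s_{ij}^2}-\ii\,\frac{M_{ij}-M_{ji}}{4s_{ij}}\qquad(i\ne j).\label{eq:Cij}
\end{align}
Substitution in Eq.~\eqref{eq:Q} removes all six OMS noises and four of the TM noises:
\begin{equation}\label{eq:Qmean}
\av{Q_i}=G_{ij}+G_{ik}+\kappa_iP_h .
\end{equation}
The variable $X_j$ does not use the arm $ik$, so it does not contain $g_{ik}$. By (N2) it is uncorrelated with $n_{ij}$. It contains $g_{ij}$ with coefficient $-1/s_{ij}$, and hence
\begin{equation}\label{eq:cross}
\av{X_jv_{ij}^*}=-G_{ij}/s_{ij}.
\end{equation}
In the same way $\av{X_kv_{ik}^*}=G_{ik}/s_{ik}$. These two terms cancel the remaining noise in Eq.~\eqref{eq:Qmean}, which proves Eq.~\eqref{eq:mean}. The statements about $\kappa_i$ are derived in Appendix~\ref{app:low}.
\end{proof}

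The proof uses only second moments, so Eq.~\eqref{eq:mean} also holds for non-Gaussian noise. The statistic $\W_i$ uses the two witnesses of one spacecraft. The next result shows that such a pair is necessary.

\begin{result}\label{res:nogo}
Suppose that the data consist of all laser-noise-free combinations of the links and a subset of the witnesses. If no spacecraft supplies both of its witnesses, any small change of $P_h$ can be compensated exactly by an allowed change of the noise. In that case $\Gamma=0$ for every SGWB model.
\end{result}

\begin{proof}
On each spacecraft choose a TM $ij$ whose witness $v_{ij}$ is absent. We first show that any Hermitian $\delta C^{\rm n}$ can be produced by varying these three $G_{ij}$ and the six $M_{ij}$. By Eq.~\eqref{eq:Cij}, the off-diagonal entries fix $\delta N_{ij}$ and $\delta M_{ij}-\delta M_{ji}$. By Eq.~\eqref{eq:Cii}, the diagonal entries then fix $\delta G_{ij}+\delta G_{ik}$, which we assign to the chosen TM. The definition of $N_{ij}$ finally fixes $\delta M_{ij}+\delta M_{ji}$.

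It follows that the $X_i$ are linearly independent. The three laser noises enter the six links with rank three, by Eq.~\eqref{eq:u}, so the $X_i$ span all laser-noise-free combinations.

Now take $\delta C^{\rm n}=-R\,\delta P_h$ and hold fixed every second moment that involves an $n_{ij}$. The matrix $C$ is unchanged. The covariances that involve an available witness do not depend on the three $G_{ij}$ that were varied, on the $M_{ij}$ or on $P_h$. The distribution of the data is therefore unchanged. This can be done separately in every bin, so the minimum in Eq.~\eqref{eq:marg} is zero.
\end{proof}

In particular, no analysis of the TDI data alone has finite Fisher errors in this noise model. The first step of the proof also shows that the model reproduces every sufficiently small deviation of the TDI spectral matrix, including the spline variations of~\cite{MGS,Santini}.

\subsection{Impact of noise knowledge uncertainty on SGWB recovery}\label{sec:impact}

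A forecast must be evaluated at some true noise. We use a \emph{reference configuration} with equal arms $L$, with $G_{ij}=G$ and $M_{ij}=M$, and with transverse noises $y_{ij}$ of PSD $S_\perp$ that are uncorrelated with each other and with $g$ and $m$. The positive functions $G$, $M$ and $S_\perp$ are arbitrary. The analysis is not told about these symmetries, and all 60 parameters per bin remain free.

We write $x=\omega L$ and $c=\cos x$. The total PSD of the $A$ channel formed from the variables $X_i\sin x$ is
\begin{equation}\label{eq:SA}
S_A=\tfrac12(2+c)M+2(1+c+c^2)G+R_AP_h ,
\end{equation}
where $R_A\to9L^2/20$ as $x\to0$. Let $J_0$ be the Fisher information on $P_h$ in one bin of TDI data with known noise. We define the degradation factor $D$ by
\begin{equation}\label{eq:Ddef}
D^2=J_0\Var(\W/\kappa).
\end{equation}

\begin{result}\label{res:main}
In the reference configuration, consider any band in which $x\le1$ and $M\ge x^4S_A/20$. In this band $\kappa>0$ and
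\begin{equation}\label{eq:Dbound}
D^2\le1.02\left(3+\frac{2S_\perp}{M+4G}\right).
\end{equation}
For every model $P_h(f|\vec\theta)$, the Fisher matrices of the band satisfy $\Gamma\succeq\Gamma_0/D_{\max}^2$, where $D_{\max}$ is the largest value of $D$ in the band. Hence, for every parameter,
\begin{equation}\label{eq:sigma}
\sigma_a\le D_{\max}\,\sigma_{0,a}.
\end{equation}
\end{result}

The proof is in Appendices~\ref{app:var} and~\ref{app:fisher}. For $L=2.5\times10^9$\,m the condition $x\le1$ means $f\le19$\,mHz. The condition on $M$ only excludes an almost noiseless Sagnac channel, and it holds with a wide margin for the noise and reference signals of~\cite{MGS}.

Appendix~\ref{app:var} also gives $D$ exactly. As $x\to0$ it reduces to
\begin{equation}\label{eq:Dlow}
D^2=(1-\gamma)^2+2\beta^2+\tfrac12\gamma(1-\gamma)+\frac{3S_\perp}{S_A},
\end{equation}
where $\gamma=6G/S_A$ and $\beta=3M/(2S_A)$ are the TM and OMS fractions of the power. Since $\W$ has zero mean when $P_h=0$, and Result~\ref{res:main} applies at $P_h=0$, the factor $D_{\max}$ also bounds the increase in the detection threshold for a weak background.

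The term proportional to $S_\perp$ cannot be avoided by a better estimator.

\begin{result}\label{res:lower}
In the reference configuration with $x\le1$, any estimator of $P_h$ from one bin that is unbiased throughout the noise model has variance at least
\begin{equation}\label{eq:lower}
\frac{3S_AS_\perp}{2\kappa^2}\,\frac{(1-\rho)^2}{1+(1-c)S_A/(18M)},\qquad \rho^2=\frac{3G}{3G+S_\perp}.
\end{equation}
\end{result}

This is proved in Appendix~\ref{app:lower} as a bound on the marginalised Fisher information, so it extends to any number of bins. As $x\to0$, Eq.~\eqref{eq:Dlow} gives $\Var(\W/\kappa)\le3S_A(S_A+S_\perp)/(2\kappa^2)$. The estimator $\W/\kappa$ is thus asymptotically optimal at low frequency when $S_\perp\gg S_A$.

We now evaluate two models for $S_\perp$. Both are illustrative, and neither is a mission specification. In both we take the transverse force noise to be three times the sensitive-axis value in amplitude.

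\subsubsection{Optical transverse readout}

Suppose the transverse coordinate is read out at the OMS noise level, so that $S_\perp=9G+M$. This would be an addition to the baseline payload. Interferometric readout of all TM degrees of freedom has been developed in the laboratory~\cite{Xu}. Then $S_\perp\le\frac94(M+4G)$, and Result~\ref{res:main} gives
\begin{equation}
\sigma_a<2.8\,\sigma_{0,a}
\end{equation}
for every parameter of every model, with the foreground amplitude fitted as well. The four models of~\cite{MGS} are measured mainly well below $19$\,mHz. The factor $2.8$ can therefore be compared with the factors $55$--$60$, $30$--$75$, $2$--$8$ and $20$--$35$ found there.

\subsubsection{Capacitive transverse readout}

The capacitive sensors of LISA Pathfinder reached $1.2$--$2.4\,{\rm nm}/\sqrt{\rm Hz}$, with a $1/f$ tail below $1$\,mHz~\cite{Armano}. We take
\begin{equation}\label{eq:cap}
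S_\perp=9G+\frac{(2.4\,{\rm nm})^2}{\rm Hz}\left(1+\frac{1\,{\rm mHz}}{f}\right).
\end{equation}
At $3$\,mHz this gives $D>100$, and Result~\ref{res:lower} shows that no unbiased estimator does much better. For backgrounds measured at a few mHz, the baseline sensors therefore restore identifiability but do not improve on the error bars of~\cite{MGS}.

Below $1$\,mHz the TM displacement noise rises steeply and the baseline sensors are sufficient. Consider the FOPT model of~\cite{MGS},
\begin{equation}
h^2\Omega_{\rm GW}=\Omega_*\Big(\frac f{f_p}\Big)^3e^{n\ell(f)},\quad \ell(f)=\ln\frac{7}{4+3f^2/f_p^2},
\end{equation}
with $\Omega_*=10^{-10}$, $n=7/2$ and $f_p=0.2$\,mHz. We use the same Galactic foreground as that paper and $T_{\rm obs}=4$\,yr. Let $r$ and $r_{\rm GB}$ be the fractions of $S_A$ due to the FOPT and the foreground. For the parameters $(\ln\Omega_*,n,\ln A_{\rm GB})$, where $A_{\rm GB}$ is the foreground amplitude, Eq.~\eqref{eq:Gamma} gives
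\begin{equation}\label{eq:FOPT}
\Gamma\succeq2T_{\rm obs}\int\frac{\vec r\,\vec r^{\,T}}{D^2}\,{\rm d}f,\qquad\vec r=(r,\;r\ell,\;r_{\rm GB})^T.
\end{equation}

\begin{table}
\begin{ruledtabular}
\begin{tabular}{cccc}
$f$ (mHz) & $r$ & $r_{\rm GB}$ & $D^2$\\ \hline
0.2 & 0.183 & 0.086 & 4.05\\
0.3 & 0.263 & 0.208 & 5.79\\
0.4 & 0.226 & 0.350 & 11.1\\
0.5 & 0.162 & 0.483 & 20.5\\
0.6 & 0.109 & 0.589 & 34.4\\
0.7 & 0.072 & 0.665 & 53.2\\
0.8 & 0.049 & 0.718 & 77.4\\
0.9 & 0.034 & 0.755 & 109\\
1.0 & 0.025 & 0.780 & 148
\end{tabular}
\end{ruledtabular}
\caption{\label{tab:fopt}Power fractions of the FOPT background and the Galactic foreground, and the squared degradation factor~\eqref{eq:Dlow} for the capacitive model~\eqref{eq:cap}.}
\end{table}

We evaluate the integral by hand, using the midpoint rule on the nine frequencies of Table~\ref{tab:fopt} and discarding all data outside $0.15$--$1.05$\,mHz. The result is approximately
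\begin{equation}
25.2\begin{pmatrix}26.7&-11.2&27.9\\-11.2&8.4&-20.6\\27.9&-20.6&66.2\end{pmatrix},
\end{equation}
whose inverse gives
\begin{equation}
\sigma_{\ln\Omega_*}\lesssim0.06,\qquad\sigma_n\lesssim0.16 .
\end{equation}
The value found in~\cite{MGS} with 13 knots is $\sigma_n\approx0.8$. As a check on the normalisation, the same nine points give a single-channel signal-to-noise ratio $[T_{\rm obs}\int r^2(1-r)^{-2}{\rm d}f]^{1/2}\approx64$, which agrees with the value quoted there.

\subsection{Setting requirements on the instrument}\label{sec:req}

No noise spectrum has to be known, but violations of (N1) or (N2) bias the statistic. The most natural violation is a correlation between the two TMs of one spacecraft. For equal arms, Appendix~\ref{app:bias} shows that an arbitrary correlation of this kind gives
\begin{multline}\label{eq:bias}
\av{\W}-\kappa P_h=\sum_i\re\Big[\frac{(1-c)(2+c)}{c(1+c)}\av{g_{ij}g_{ik}^*}\\
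+\frac{\sqrt3}{2}\big(\av{g_{ij}y_{ik}^*}+\av{g_{ik}y_{ij}^*}\big)\Big].
\end{multline}

To interpret this, let $P_{\rm TM}=6G/\kappa$ be the background that is equivalent to the TM noise. Let $\chi_\parallel$ bound the magnitude of the coherence between the two sensitive axes. Let $\chi_\perp$ do the same for the sensitive axis of one TM and the transverse axis of the other. A real fractional error $\epsilon_v$ in the witness gain rescales Eq.~\eqref{eq:cross} and adds $-6G\epsilon_v$ to $\av{\W}$. To leading order in $x$ and in these imperfections, the bias on $P_h$ obeys
\begin{equation}\label{eq:req}
\frac{|\Delta P_h|}{P_{\rm TM}}\le\frac38x^2\chi_\parallel+\frac{\sqrt3}{2}\chi_\perp\sqrt{\frac{S_\perp}{G}}+|\epsilon_v| .
\end{equation}

The first term is the correlation studied in~\cite{WuTang}. The statistic rejects it almost completely, since its coefficient is $10^{-3}$ at $1$\,mHz. The last term concerns a deterministic transfer function, which can be calibrated with injected signals.

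The second term is the demanding one. For the FOPT at $0.3$\,mHz with capacitive readout, it allows a fractional bias of about $8\chi_\perp$. For the reference power law of~\cite{MGS} at $3$\,mHz with optical readout, it allows about $21\chi_\perp$. Keeping these biases below $10\%$ requires $\chi_\perp\lesssim1\%$ and $\chi_\perp\lesssim0.5\%$, respectively. Some condition of this kind is unavoidable, because a force that gives both TMs the same acceleration does not appear in their relative motion.

\subsection{Signal reconstruction}\label{sec:rec}

Averaging $\W_b/\kappa_b$ over a band gives an unbiased estimate of the band average of $P_h$, with no template for either signal or noise. Error bars can also be obtained without a noise model. Suppose that $P_h=\alpha\,p(f)$ in some band, and choose fixed weights $w_b$. Define
\begin{equation}
Z(\alpha)=\frac{\sum_bw_b(\W_b-\alpha\kappa_bp_b)}{\big[\sum_bw_b^2(\W_b-\alpha\kappa_bp_b)^2\big]^{1/2}} .
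\end{equation}
At the true $\alpha$, $Z$ tends to a standard normal variable whenever
\begin{equation}
\nu=\frac{\max_bw_b^2\Var\W_b}{\sum_bw_b^2\Var\W_b}\to0 .
\end{equation}

To see this, diagonalise the quadratic form. This gives $\W_b-\av{\W_b}=\sum_a\mu_a(e_a-1)$, with real $\mu_a$ and independent unit exponentials $e_a$. The variance is $\sum\mu_a^2$ and the fourth cumulant is $6\sum\mu_a^4$, so the fourth moment is at most $9(\Var\W_b)^2$. The Lyapunov ratio of the numerator is thus at most $9\nu$. The squared denominator has mean equal to the variance of the numerator, and relative variance at most $8\nu$. The central limit theorem and Chebyshev's inequality then give the claim.

The set $\{\alpha:|Z(\alpha)|\le1.96\}$ therefore has asymptotic coverage $95\%$ for any noise in the model, provided no bin dominates. The weights $w_b=\kappa_bp_b/\Var\W_b$ attain the precision in Eq.~\eqref{eq:Gamma}. Computing them from an incorrect noise model costs precision but causes no bias.

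\section{Discussion and conclusion}\label{sec:disc}

We have shown that the degradation found in~\cite{MGS} can be avoided by using measurements that LISA makes in addition to TDI. With free link noise spectra, the TDI data carry no Fisher information about an isotropic background. They determine only its sum with the TM noise of each spacecraft, as in Eq.~\eqref{eq:Qmean}. The on-board witnesses supply this TM noise. The loss of precision is then bounded by Eq.~\eqref{eq:Dbound}, whatever the shape of the signal and however rapidly the noise spectra vary from bin to bin.

The practical gain depends on frequency. In our illustrative models, the baseline capacitive sensors improve the measurement of the FOPT spectral index by a factor of about five. At a few mHz an optical transverse readout is needed, and it reduces the degradation from as much as $75$ to less than $2.8$. In either case the transverse readouts, suspension commands and attitude data must be available with the science data.

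These conclusions rest on several assumptions. First, noise that is correlated between different OMS links, or that enters the links in a pattern other than Eq.~\eqref{eq:link}, is not removed in general. Backlink noise is an example. This limitation is shared with Sagnac calibration, and it matters most where OMS noise dominates. Second, control loops, stiffness and the shared environment can correlate the two TMs of a spacecraft. Whether the requirement on $\chi_\perp$ is met can be decided only with a closed-loop model of the instrument, which we have not attempted. Third, Results~\ref{res:mean} and~\ref{res:nogo} hold for any triangle, but the precision bounds were derived in the equal-arm reference configuration. Finally, the method separates GW power from instrumental noise. Separating a cosmological background from astrophysical foregrounds still requires models of their spectra or anisotropy.

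\appendix

\section{Signal transfer function derivation}\label{app:response}

Consider a plane wave $h_{ab}e^{\ii\omega(t-\hat k\cdot\vec r)}$. Let $\hat l$ be the unit vector from $i$ to $j$, and put $H_{ij}=\hat l^a\hat l^bh_{ab}$, $\mu=\hat k\cdot\hat l$ and $\vec r(z)=\vec r_i+zL_{ij}\hat l$. Integration along the light path gives
\begin{align}
\eta^{\rm GW}_{ij}&=\frac{L_{ij}H_{ij}}2\int_0^1e^{-\ii x_{ij}z}e^{-\ii\omega\hat k\cdot\vec r(z)}{\rm d}z,\label{eq:etaGW}\\
u^{\rm GW}_{ij}&=\frac{L_{ij}H_{ij}}2\int_0^1\cos[x_{ij}(1-z)]\,e^{-\ii\omega\hat k\cdot\vec r(z)}{\rm d}z.\label{eq:uGW}
\end{align}

The background is an incoherent sum over directions and linear polarisations, and for each component the $H_{ij}$ can be taken real. In our normalisation the PSD of $h_{ab}h^{ab}$ is $4P_h$. Isotropy and tracelessness then give
\begin{equation}
\av{h_{ab}h_{cd}}=\tfrac25P_h\left(\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc}-\tfrac23\delta_{ab}\delta_{cd}\right).
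\end{equation}
With $\bar H^2=8P_h/15$ it follows that
\begin{equation}\label{eq:HH}
\av{H_{ij}^2}=\bar H^2,\qquad\av{H_{ij}H_{ik}}=\bar H^2\left(1-\tfrac32\sin^2\phi_i\right).
\end{equation}
The polarisation sum of $H_{ij}^2$ is proportional to $(1-\mu^2)^2$, so
\begin{equation}\label{eq:mu}
\av{H_{ij}^2\mu^2}=\bar H^2/7,\qquad\av{H_{ij}^2\mu^4}=\bar H^2/21 .
\end{equation}

\subsection{Low-frequency limit for any triangle}\label{app:low}

By Eq.~\eqref{eq:uGW}, the signal parts of $u_{ij}/s_{ij}$ and $u_{ji}/s_{ij}$ equal $H_{ij}/(2\omega)$ times averages of the same phase factor along the arm. The two weights are $x_{ij}\cos[x_{ij}(1-z)]/s_{ij}$ and $x_{ij}\cos(x_{ij}z)/s_{ij}$. Both integrate to one and they differ by $O(\omega^2)$, while the phase factor varies by $O(\omega)$. Therefore
\begin{equation}
\sum_iX_i=O(\omega^2),\qquad X_i=\frac{H_{ij}-H_{ik}}{2\omega}+O(1).
\end{equation}
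Expanding $1/c_{ij}$ gives
\begin{multline}
X_1+\frac{X_2}{c_{12}}+\frac{X_3}{c_{13}}=\frac\omega4\big[L_{12}^2(H_{23}-H_{12})\\
+L_{13}^2(H_{13}-H_{23})\big]+O(\omega^2).
\end{multline}
We multiply by $-X_1^*$ and average with Eq.~\eqref{eq:HH} to obtain
\begin{multline}
\kappa_1\to\tfrac1{10}\big[L_{12}^2(\sin^2\phi_1+\sin^2\phi_2-\sin^2\phi_3)\\
+L_{13}^2(\sin^2\phi_1+\sin^2\phi_3-\sin^2\phi_2)\big].
\end{multline}
In a triangle the two round brackets equal $2\sin\phi_1\sin\phi_2\cos\phi_3$ and $2\sin\phi_1\sin\phi_3\cos\phi_2$. The relations $L_{12}\sin\phi_2=L_{13}\sin\phi_3$ and $2a_\triangle=L_{12}L_{13}\sin\phi_1$ now give Eq.~\eqref{eq:kappa0}. For an acute triangle this limit is positive. Equation~\eqref{eq:uGW} shows that $\kappa_i$ extends to a meromorphic function of $f$, so its zeros are isolated.

\subsection{Bounds for equal arms}\label{app:eps}

Put $Y_i=X_i\sin x$. By symmetry, the signal covariance of the $Y_i$ is real, with equal diagonal entries and equal off-diagonal entries. It is diagonalised by the usual orthogonal transformation to channels $A$, $E$ and $T$, where $Y_T=\sum_iY_i/\sqrt3$. We call the responses $R_A=R_E$ and $R_T$. In this basis
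\begin{equation}\label{eq:Qdiag}
\sum_iQ_i=q\Big(|Y_A|^2+|Y_E|^2-\frac{2+c}{1-c}|Y_T|^2\Big),
\end{equation}
with $q=1/[c(1+c)]$. Hence
\begin{equation}\label{eq:kappaeq}
\kappa=2qR_A(1-\varepsilon),\qquad\varepsilon=\frac{(2+c)R_T}{2(1-c)R_A}.
\end{equation}
We show that
\begin{equation}\label{eq:eps}
0\le\varepsilon\le x^4/200\qquad(x\le1).
\end{equation}

Let $\zeta=\sum_{\rm cyc}(\eta_{ij}-\eta_{ji})$, with response $R_\zeta$. Then $Y_T=(e^{\ii x}-1)\zeta/(2\sqrt3)$. This gives $R_T=(1-c)R_\zeta/6$ and $\varepsilon\le R_\zeta/(4R_A)$. Write ${\rm sinc}\,z=\sin z/z$, whose derivative is at most $|z|/3$ in magnitude. Equation~\eqref{eq:etaGW} gives
\begin{align}
|\eta^{\rm GW}_{ij}-\eta^{\rm GW}_{ji}|&=\frac{L|H_{ij}|}2\Big|{\rm sinc}\frac{x(1+\mu)}2-{\rm sinc}\frac{x(1-\mu)}2\Big|\nonumber\\
&\le Lx^2|H_{ij}\mu|/12 .
\end{align}
The triangle inequality for root mean squares and Eq.~\eqref{eq:mu} then give $R_\zeta P_h\le L^2\bar H^2x^4/112$.

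For a lower bound on $R_A$, place the origin at spacecraft~1. The real part of the integral in Eq.~\eqref{eq:uGW} is $\int_0^1\cos[x(1-z)]\cos(x\mu z)\,{\rm d}z$. It lies between $1-x^2(1+\mu^2)/6$ and $1$, because $\cos a\cos b\ge1-(a^2+b^2)/2$. Equations~\eqref{eq:HH} and~\eqref{eq:mu} give $\av{(H_{12}-H_{13})^2}=9\bar H^2/4$ and $\av{H_{ij}^2(1+\mu^2)^2}=4\bar H^2/3$. Keeping only the real part of $Y_1$, its response $R_Y$ obeys
\begin{equation}
\sqrt{R_YP_h}\ge L\bar H\Big(\frac34-\frac{x^2}{3\sqrt3}\Big)\ge0.557\,L\bar H .
\end{equation}
Since $3R_Y=2R_A+R_T$ and $R_TP_h\le10^{-3}L^2\bar H^2$, we have $R_AP_h\ge0.46L^2\bar H^2$. Therefore $\varepsilon\le x^4/(448\times0.46)$, which proves Eq.~\eqref{eq:eps} and $\kappa>0$. As $x\to0$, $R_YP_h\to9L^2\bar H^2/16$ and $R_T\to0$, so $R_A\to9L^2/20$.

\section{Fisher matrix derivation}

\subsection{Variance of the statistic}\label{app:var}

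We work in the reference configuration and read indices modulo three. With $V_j=v_{j+1,j}-v_{j-1,j}$, Eq.~\eqref{eq:W} gives
\begin{equation}
\W=\sum_iQ_i-\sum_j\re(Y_jV_j^*).
\end{equation}
The TM part of $Y_j$ is $c(g_{j,j+1}-g_{j,j-1})+g_{j+1,j}-g_{j-1,j}$. Using Eq.~\eqref{eq:v} with $\phi_i=\pi/3$, we find for $j\ne k$
\begin{align}
\av{Y_jV_j^*}&=2G,&\av{Y_jV_k^*}&=\tfrac12(1-3c)G,\nonumber\\
\av{|V_j|^2}&=\tfrac52G+\tfrac32S_\perp,&\av{V_jV_k^*}&=G.
\end{align}
These matrices are also diagonal in the $A,E,T$ basis, so the three pairs $(Y,V)$ in that basis are independent. Write $S=\av{|Y|^2}$, $K=\av{YV^*}$ and $U=\av{|V|^2}$ for each pair. The $A$ and $E$ values coincide, $S_A$ is given by Eq.~\eqref{eq:SA}, and
\begin{gather}
S_T=(1-c)M+2(1-c)^2G+R_TP_h,\nonumber\\
K_A=\tfrac32(1+c)G,\qquad K_T=3(1-c)G,\nonumber\\
U_A=\tfrac32(G+S_\perp),\qquad U_T=\tfrac32(3G+S_\perp).
\end{gather}
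For real $K$ and any real $q'$, Wick's theorem gives
\begin{equation}\label{eq:wick}
\Var\left[q'|Y|^2-\re(YV^*)\right]=(q'S-K)^2+\tfrac12(SU-K^2).
\end{equation}

Define the non-negative quantities
\begin{align}
\gamma&=\frac{K_A}{qS_A},&\beta&=\frac{(2+c)S_T}{2(1-c)S_A},\nonumber\\
t&=\frac{1-c}{1+c},&\psi&=\frac{S_T}{2S_A}=\beta\,\frac{1-c}{2+c}.
\end{align}
We sum Eq.~\eqref{eq:wick} over the three channels, with the coefficients of Eq.~\eqref{eq:Qdiag}. The result is $\Var\W=2q^2S_A^2F$, where
\begin{multline}\label{eq:F}
F=(1-\gamma)^2+2(\beta+\gamma t)^2\\
+\frac\gamma2\left[c(1+3\psi)-\gamma(1+2t^2)\right]+\frac{3(1+\psi)S_\perp}{4q^2S_A}.
\end{multline}
The known-noise information is
\begin{equation}
J_0=\frac{2R_A^2}{S_A^2}+\frac{R_T^2}{S_T^2}=\frac{2R_A^2}{S_A^2}\Big(1+\frac{\varepsilon^2}{2\beta^2}\Big).
\end{equation}
Together with Eq.~\eqref{eq:kappaeq}, this gives the exact expression
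\begin{equation}\label{eq:Dexact}
D^2=\frac{1+\varepsilon^2/(2\beta^2)}{(1-\varepsilon)^2}\,F .
\end{equation}
Its limit as $x\to0$ is Eq.~\eqref{eq:Dlow}.

We now bound each factor for $x\le1$. By hypothesis $\beta\ge M/S_A\ge x^4/20$. Equation~\eqref{eq:eps} then gives $\varepsilon/\beta\le0.1$ and $\varepsilon\le0.005$, so the prefactor in Eq.~\eqref{eq:Dexact} is less than $1.02$.

By Result~\ref{res:mean},
\begin{equation}
2qS_A(1-\beta-\gamma-\gamma t)=\av{\W}=\kappa P_h\ge0 .
\end{equation}
Hence $\beta+\gamma t\le1-\gamma$, and in particular $\beta\le1$ and $\gamma\le1$. It follows that $1+\psi\le3/(2+c)$ and
\begin{equation}
c(1+3\psi)\le\frac{c(5-2c)}{2+c}=1-\frac{2(1-c)^2}{2+c}\le1 .
\end{equation}
The first three terms of $F$ therefore sum to at most $3(1-\gamma)^2+\gamma(1-\gamma)/2\le3$.

For the last term put $a=3/(2q)=\frac32c(1+c)$. Then $a\le1+c+c^2\le2+c$, and Eq.~\eqref{eq:SA} gives $S_A\ge a(M+4G)/2$. The last term is thus at most
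\begin{equation}
\frac{a^2S_\perp}{(2+c)S_A}\le\frac{aS_\perp}{S_A}\le\frac{2S_\perp}{M+4G}.
\end{equation}
This proves Eq.~\eqref{eq:Dbound}.

\subsection{Marginalisation over the noise}\label{app:fisher}

For any variation $(\delta\vec\theta,\delta\vec\lambda)$, Result~\ref{res:mean} gives
\begin{equation}
\kappa\,\delta P_h=\delta\av{\W}=\av{(\W-\av{\W})\,\delta l}
\end{equation}
in each bin. By the Cauchy--Schwarz inequality,
\begin{equation}
\av{(\delta l)^2}\ge\frac{\kappa^2(\delta P_h)^2}{\Var\W}=\frac{J_0(\delta P_h)^2}{D^2}.
\end{equation}
The right-hand side does not depend on $\delta\vec\lambda$. Summing over bins and using Eq.~\eqref{eq:marg} gives
\begin{equation}\label{eq:Gamma}
\Gamma\succeq\sum_b\frac{J_0}{D^2}\,\nabla_\theta P_h\,(\nabla_\theta P_h)^T\succeq\frac{\Gamma_0}{D_{\max}^2}.
\end{equation}
Inversion reverses the order of positive definite matrices, which gives Eq.~\eqref{eq:sigma}. This completes the proof of Result~\ref{res:main}.

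\subsection{Lower bound on the variance}\label{app:lower}

We construct a variation that is hard to detect. Given $\delta P_h$, set every $\delta G_{ij}$ equal to $\delta G=-\kappa\,\delta P_h/6$. Choose a common $\delta M$ so that the off-diagonal entries of $C$ are unchanged. Equation~\eqref{eq:Qmean} shows that the diagonal entries are then unchanged as well. Set $\delta\av{g_{ik}n_{ij}^*}=\delta G/2$, and vary the spectral matrix of $n$ so that $C_v=\av{vv^\dagger}$ is unchanged. Only the $3\times6$ block $B=\av{Yv^\dagger}$ now varies.

The noises $g_{12}$ and $g_{13}$ enter $(Y_1,Y_2,Y_3)$ with the coefficient vectors
\begin{equation}\label{eq:t}
\vec t_{12}=(c,-1,0),\qquad\vec t_{13}=(-c,0,1).
\end{equation}
The column of $\delta B$ that belongs to $v_{12}$ is therefore $\delta G\,(c/2,-1,1/2)$. In units of $\delta G^2$, its squared $T$ component is $(1-c)^2/12$, and its squared length in the $AE$ plane is $(c^2+c+7)/6\le3/2$. The other five columns have the same values by symmetry. With $C_Y=\av{YY^\dagger}$ and $S_T\ge(1-c)M$, we obtain
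\begin{equation}\label{eq:trB}
\tr(\delta B^\dagger C_Y^{-1}\delta B)\le\frac{9\,\delta G^2}{S_A}\Big[1+\frac{(1-c)S_A}{18M}\Big].
\end{equation}

By Eq.~\eqref{eq:v}, $C_v$ is the sum of $\frac34S_\perp I$ and a contribution from $g$ whose largest eigenvalue is $9G/4$. Only the part of $v$ due to $g$ is correlated with $Y$. The correlation coefficient between any linear combination of the $Y_i$ and any linear combination of the $v_{ij}$ is thus at most $\rho$ in magnitude. This implies $\Sigma\succeq(1-\rho)\,{\rm diag}(C_Y,C_v)$.

The trace in Eq.~\eqref{eq:fisher} cannot decrease when $\Sigma$ is replaced by a smaller positive definite matrix. Using also $C_v\succeq\frac34S_\perp I$, we find
\begin{align}
\av{(\delta l)^2}&\le\frac{8\tr(\delta B^\dagger C_Y^{-1}\delta B)}{3(1-\rho)^2S_\perp}\nonumber\\
&\le\frac{2\kappa^2(\delta P_h)^2}{3(1-\rho)^2S_AS_\perp}\Big[1+\frac{(1-c)S_A}{18M}\Big].
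\end{align}
The Cram\'er--Rao inequality along this variation gives Eq.~\eqref{eq:lower}.

\section{Correlated test masses}\label{app:bias}

Take equal arms and let $g_{12}$, $y_{12}$, $g_{13}$ and $y_{13}$ have an arbitrary covariance. The vectors in Eq.~\eqref{eq:t} have scalar product $-c^2$, and the product of their $T$ components is $-(1-c)^2/3$. The bilinear form associated with Eq.~\eqref{eq:Qdiag} therefore takes the value
\begin{equation}
q\Big[-c^2+\frac{(1-c)^2}3+\frac{(2+c)(1-c)}3\Big]=q-1
\end{equation}
on this pair. The correlation thus adds $2(q-1)\re\av{g_{12}g_{13}^*}$ to $\sum_i\av{Q_i}$.

The only TM noise from spacecraft 1 in $X_2$ is $g_{12}$, and in $X_3$ it is $g_{13}$. The witness terms of $\W_1$ therefore have mean $-\re\av{g_{12}v_{12}^*}-\re\av{g_{13}v_{13}^*}$. By Eq.~\eqref{eq:v} this equals
\begin{multline}
-G_{12}-G_{13}+\re\av{g_{12}g_{13}^*}\\
+\tfrac{\sqrt3}2\re\left(\av{g_{12}y_{13}^*}+\av{g_{13}y_{12}^*}\right).
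\end{multline}
The total coefficient of $\re\av{g_{12}g_{13}^*}$ is $2q-1=(1-c)(2+c)/[c(1+c)]=3x^2/4+O(x^4)$. Summing over the three spacecraft gives Eq.~\eqref{eq:bias}.

\end{document}
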